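\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sc}{\mathcal R}
\newcommand{\step}[1]{\par\medskip\noindent\emph{#1}}
\numberwithin{equation}{section}

\title{\textbf{Local surgery and fundamental groups of four-manifolds with positive biorthogonal curvature}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we give a short and elementary proof of the theorem of Chen and
Zhang that every finitely presented group occurs as the fundamental group of a
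closed oriented four-manifold with positive biorthogonal curvature. We open each
surgery circle conformally into an end modeled on the product of a hyperbolic
surface and a sphere, and we close this end by a sphere bundle whose connection
has constant curvature. The argument works for any framed circle and changes the
metric only in a prescribed neighborhood of it. This also settles the relative
surgery problem posed by Chen and Zhang.
\end{abstract}

\section{Introduction}\label{sec:introduction}

One way to measure the strength of a curvature condition is to ask what it
forces on the fundamental group. For closed four-manifolds, positive scalar
curvature forces nothing, as Carr~\cite{Carr88} showed; this reflects the surgery
theorem of Gromov--Lawson~\cite{GL80} and Schoen--Yau~\cite{SY79}. Positive
isotropic curvature, on the other hand, allows only virtually free groups, by
work of Chen, Tang and Zhu~\cite{CTZ}.

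The condition studied here is defined by averaging the sectional curvature $K_g$
of a Riemannian four-manifold $(M,g)$ over pairs of orthogonal two-planes. Set
\[
 k_g(x)=\min_{P\subset T_xM}\frac{K_g(P)+K_g(P^\perp)}2 .
\]
The metric has \emph{positive biorthogonal curvature} when the function $k_g$ is
positive. This is weaker than positive sectional curvature and stronger than
positive scalar curvature. Bettiol found such metrics on
$S^2\times S^2$~\cite{Bettiol14}, deduced from Hoelzel's criterion~\cite{Hoelzel}
that they survive connected sums, and raised the following
problem~\cite[Section~3]{Bettiol17}.

\begin{question}
Does positive biorthogonal curvature restrict the fundamental group of a closed
four-manifold, beyond its being finitely presented?
\end{question}

\noindent The difficulty is that relators are imposed by surgery along circles,
and the model $\R^2\times S^2$ for such a surgery has $k=0$. Chen and Zhang first
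treated $S^2$-bundles over surfaces~\cite{CZ1} and then proved that there is no
restriction~\cite{CZ2}. Our purpose is to give a simpler proof of their theorem.

\subsection{Main results}

\begin{theorem}[Chen--Zhang {\cite[Theorem~1.2]{CZ2}}]\label{thm:realization}
Up to isomorphism, the fundamental groups of closed connected oriented smooth
four-manifolds that carry a metric of positive biorthogonal curvature are exactly
the finitely presented groups.
\end{theorem}

We also recover the topological refinement in~\cite[Corollary~1.3]{CZ2}. Here
$\chi$ is the Euler characteristic and the $b_j$ are rational Betti numbers.

\begin{corollary}\label{cor:topology}
A group $\Gamma$ presented by $p$ generators and $q$ relators is realized in
Theorem~\ref{thm:realization} by a stably parallelizable manifold $M$ with
$\chi(M)=2(1-p+q)$ and $b_2(M)=2(q-p+b_1(\Gamma))$.
\end{corollary}

Both statements come from a surgery theorem. A framing of the normal bundle of an
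embedded circle $\gamma\subset M$ identifies a tube around $\gamma$ with
$S^1\times D^3$, and \emph{surgery} replaces this tube by $D^2\times S^2$.

\begin{theorem}\label{thm:surgery}
Let $(M,g)$ be a Riemannian four-manifold with $k_g>0$, let $\gamma\subset M$ be
an embedded circle with a normal framing, and let $U$ be an open neighborhood of
$\gamma$. Then the manifold obtained by surgery along $\gamma$, performed inside
$U$, has a metric of positive biorthogonal curvature that equals $g$ on
$M\setminus U$.
\end{theorem}

For closed oriented $M$, the existence of some metric with $k>0$ after the
surgery is~\cite[Theorem~1.4]{CZ2}. The local statement is proved there for
closed geodesics, and the case of an arbitrary circle is left open
in~\cite[Subsection~6.3]{CZ2}.

\subsection{Outline of the construction}

Let $t$ be arc length on $\gamma$ and $r$ the distance from $\gamma$. A conformal
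factor that blows up along $\gamma$ lets us bring the metric, for small $r$, into
the form
\begin{equation}\label{eq:end}
 v(r)^2\Bigl(\frac{dr^2+dt^2}{r^2}+g_{S^2}\Bigr),
 \qquad v(r)=1+\sqrt r+Nr ,
\end{equation}
where $N$ is a large constant. The bracket is the product of a hyperbolic surface
and the unit sphere. It has $k=0$, so the positivity of \eqref{eq:end} is due to
the strict concavity of $v$.

Since positivity is an open condition, we may now switch on a rotational
connection with a tiny curvature $\kappa>0$, and no calculation is needed in the
transition region. From there on $\kappa$ stays constant. After a conformal
correction it yields a gain of order $\kappa^2$. This gain is very small, but it
does not decay as $r\to0$, whereas $v-1$ does. Far enough along the end we can
therefore cut $v$ off to a constant, and it only remains to close the hyperbolic
surface by a disk.

The twisted metric, its curvature, and the correction $\kappa^2z^2/24$ in
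Proposition~\ref{prop:twisted} are due to Chen and Zhang~\cite{CZ1,CZ2}, and so is
the use of a cylinder of adjustable length to match holonomy and framing. A
conformal correction of this general kind was used earlier by
Bettiol~\cite{Bettiol14}. Conformal factors that are singular along a submanifold
go back to Schoen and Yau~\cite{SY79}, and products of hyperbolic spaces with
spheres are the neck models of Ammann, Dahl and Humbert~\cite{ADH}. The function
$r^{-1/2}$ is the familiar supersolution from Hardy's inequality in $\R^3$.

What we add is the passage through the concave end \eqref{eq:end}. The proof
in~\cite{CZ2} changes the presentation, represents the relators by disjoint
embedded geodesics using results of Rademacher~\cite{Rademacher}, and standardizes
their neighborhoods by the flexibility theorem of B\"ar and Hanke~\cite{BH}. It
then builds a handle from seven regions, using differential equations for the
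radius of the sphere and numerical estimates for a varying $\kappa$. None of these
steps is needed below. We reprove the formulas that we borrow, and our argument
depends only on textbook geometry and topology.

\subsection*{Organization}
Section~\ref{sec:preliminaries} recalls two standard formulas for $k_g$. The end
\eqref{eq:end} is produced in Section~\ref{sec:end}, and the twisted handle in
Section~\ref{sec:handle}. In Section~\ref{sec:proofs} we join them and deduce the
results above.

\section{Preliminaries on biorthogonal curvature}\label{sec:preliminaries}

The number $k_g(x)$ depends continuously on the two-jet of $g$ at $x$. On a
compact set, the inequality $k_g>0$ therefore persists under $C^2$-small changes
of $g$. We fix once and for all a smooth function $\zeta\colon\R\to[0,1]$ with
$\zeta=0$ on $(-\infty,1]$ and $\zeta=1$ on $[2,\infty)$.

\subsection{The Hodge decomposition}

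Let $\Sc$ be the curvature operator, viewed also as a symmetric bilinear form on
$\Lambda^2$ and normalized to be the identity on the unit sphere. A local
orientation splits $\Lambda^2$ into the eigenspaces $\Lambda^\pm$ of the Hodge
star. Let $A_\pm$ be the restriction of the form $\Sc$ to $\Lambda^\pm$. We need
one half of a well-known identity; see~\cite{CR14}.

\begin{lemma}\label{lem:hodge}
At every point, $2k_g\ge\lambda_{\min}(A_+)+\lambda_{\min}(A_-)$.
\end{lemma}

\begin{proof}
Represent a plane $P$ by a unit two-vector $\alpha=\alpha_++\alpha_-$ with
$\alpha_\pm\in\Lambda^\pm$. Then $*\alpha=\alpha_+-\alpha_-$ represents $P^\perp$
and is orthogonal to $\alpha$, so $|\alpha_\pm|^2=\frac12$. Hence
\[
 K_g(P)+K_g(P^\perp)=2\Sc(\alpha_+,\alpha_+)+2\Sc(\alpha_-,\alpha_-)
 \ge\lambda_{\min}(A_+)+\lambda_{\min}(A_-). \qedhere
\]
\end{proof}

\subsection{Conformal changes}

With $\Delta_g=\operatorname{tr}_g\nabla^2$, define the linear operator
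\[
 L_gu=2k_gu-\Delta_gu .
\]

\begin{lemma}\label{lem:conformal}
For smooth $u>0$ we have $2u^3k_{u^2g}=L_gu$. Thus $u^2g$ has positive
biorthogonal curvature exactly where $L_gu>0$.
\end{lemma}

\begin{proof}
Put $f=\log u$. If $e_1,e_2$ is a $g$-orthonormal basis of $P$, the usual
transformation law~\cite[Theorem~1.159]{Besse} reads
\[
 u^2K_{u^2g}(P)=K_g(P)-|df|^2
 +\sum_{i=1}^2\bigl(df(e_i)^2-\nabla^2f(e_i,e_i)\bigr).
\]
When we add the same formula for $P^\perp$, the terms in $f$ sum to
$-|df|^2-\Delta_gf=-\Delta_gu/u$, which does not depend on $P$. Now minimize over
$P$.
\end{proof}

\section{A hyperbolic end at the surgery circle}\label{sec:end}

Let $M$, $g$, $\gamma$ and $U$ be as in Theorem~\ref{thm:surgery}. Parametrize
$\gamma$ by arc length $t\in S^1_\ell=\R/\ell\Z$, and represent the framing by an
orthonormal normal frame $E_1,E_2,E_3$. For small $r_0\in(0,1)$, the map
$(t,x)\mapsto\exp_{\gamma(t)}\sum_ix^iE_i(t)$ gives coordinates on a compact tube
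$T=\{r\le r_0\}\subset U$, where $r=|x|$. Along $\gamma$ the coordinate fields are
orthonormal, so that $g$ agrees there with the flat metric
\[
 g_0=dt^2+|dx|^2=dt^2+dr^2+r^2g_{S^2}.
\]

\begin{proposition}\label{prop:end}
There are numbers $N>0$ and $\rho\in(0,r_0)$ and a metric $\tilde g$ on
$M\setminus\gamma$ with $k_{\tilde g}>0$ that equals $N^2g$ outside $T$ and is
given by \eqref{eq:end} for $0<r\le\rho$.
\end{proposition}

\begin{proof}
\step{Step 1. Flattening.}
For $0<\rho<r_0/2$ let $g_\rho=g_0+\zeta(r/\rho)(g-g_0)$ on $T$ and $g_\rho=g$
elsewhere. This metric equals $g_0$ for $r\le\rho$ and $g$ for $r\ge2\rho$. Below,
$\partial$ denotes derivatives in the coordinates $(t,x)$, and $C$ denotes
constants independent of $\rho$. We have $|g-g_0|\le Cr$. Also
$|\partial^j(\zeta(r/\rho))|\le Cr^{-j}$ for $j=1,2$, because these derivatives are
supported in $\{\rho\le r\le2\rho\}$. On $T\setminus\gamma$ it follows that
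\[
 |g_\rho-g_0|\le Cr,\qquad |\partial g_\rho|\le C,\qquad
 |\partial^2g_\rho|\le Cr^{-1}.
\]
As convex combinations of $g$ and $g_0$, the $g_\rho$ are uniformly positive
definite. The coordinate formulas for curvature and Laplacian thus give, for any
function $w$,
\begin{equation}\label{eq:errors}
 |k_{g_\rho}|\le Cr^{-1},\qquad
 |\Delta_{g_\rho}w-\Delta_{g_0}w|\le C\bigl(r|\partial^2w|+|\partial w|\bigr).
\end{equation}

\step{Step 2. A singular supersolution.}
Take $w=r^{-1}+r^{-1/2}$. Then $\Delta_{g_0}w=-\frac14r^{-5/2}$ and
$|\partial^jw|\le Cr^{-1-j}$ for $j=0,1,2$. By \eqref{eq:errors},
$L_{g_\rho}w\ge\frac14r^{-5/2}-Cr^{-2}$. Hence there is $r_1\in(0,r_0)$,
independent of $\rho$, such that
\begin{equation}\label{eq:supersolution}
 L_{g_\rho}w\ge\tfrac18r^{-5/2}\qquad\text{for }0<r\le r_1 .
\end{equation}
Keeping $w$ unchanged for $r\le r_1$, we cut it off to a smooth nonnegative
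function on $M\setminus\gamma$ that vanishes outside $T$.

\step{Step 3. Choice of $N$ and $\rho$.}
Since $k_g>0$, we can fix $N>0$ such that $2Nk_g+L_gw>0$ on the compact set
$\{r_1\le r\le r_0\}$. For $\rho<r_1/2$ consider
\[
 L_{g_\rho}(N+w)=2Nk_{g_\rho}+L_{g_\rho}w .
\]
Outside $\{r\le2\rho\}$ we have $g_\rho=g$, and this expression is positive by
\eqref{eq:supersolution} and the choice of $N$. For $0<r\le2\rho$ it is at least
$\frac18r^{-5/2}-2NCr^{-1}$, which is positive once $\rho$ is small. For such a
$\rho$, Lemma~\ref{lem:conformal} shows that $\tilde g=(N+w)^2g_\rho$ has
$k_{\tilde g}>0$. For $r\le\rho$ we have $r(N+w)=v(r)$, and so
$\tilde g=v^2r^{-2}g_0$, which is \eqref{eq:end}.
\end{proof}

\section{A twisted handle}\label{sec:handle}

\subsection{Connections of constant curvature}

Let $(\Sigma,h)$ be an oriented Riemannian surface with area form $\mu$ and Gauss
curvature $K$, and let $a$ be a one-form on $\Sigma$. On $S^2$ we use colatitude
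$\vartheta$ and longitude $\phi$, and we put $z=\cos\vartheta$. Consider on
$\Sigma\times S^2$ the metric
\[
 G(h,a)=h+d\vartheta^2+\sin^2\vartheta\,(d\phi+a)^2 .
\]
It is smooth at the poles, since it gives a vector $(Y,Z)$ the squared length
$|Y|_h^2+|Z+a(Y)\partial_\phi|_{S^2}^2$. For a number $\kappa\ge0$ and a positive
function $v$ on $\Sigma$, let
\[
 \widehat G_\kappa(h,a,v)=\Bigl(v+\frac{\kappa^2z^2}{24}\Bigr)^2G(h,a).
\]
The next proposition contains the only explicit computation of a curvature
operator in this paper. For $v=1$ it is, up to normalization, the calculation
of~\cite[Section~4]{CZ1}.

\begin{proposition}\label{prop:twisted}
Let $0<\kappa\le1$, and suppose that
\[
 da=\kappa\mu,\qquad K\ge-1+4\kappa,\qquad v\ge1,\qquad
 \Delta_hv<\frac{\kappa^2}6 .
\]
Then $\widehat G_\kappa(h,a,v)$ has positive biorthogonal curvature.
\end{proposition}

\begin{proof}
\step{Step 1. The curvature of $G=G(h,a)$.}
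Put $\eta=d\phi+a$ and $b=\kappa\sin\vartheta$. Away from the poles, take the
orthonormal coframe consisting of $\omega^1=d\vartheta$,
$\omega^2=\sin\vartheta\,\eta$, and a local oriented orthonormal coframe
$\omega^3,\omega^4$ of $\Sigma$. Write $\omega^{ij}=\omega^i\wedge\omega^j$. If
$\tau$ is the connection form of $\Sigma$, then
\begin{gather*}
 d\omega^1=0,\qquad d\omega^2=z\,\omega^1\wedge\eta+b\,\omega^{34},\qquad
 d\omega^3=-\tau\wedge\omega^4,\qquad d\omega^4=\tau\wedge\omega^3,\\
 d\tau=K\omega^{34},\qquad d\eta=\kappa\,\omega^{34},\qquad
 db=\kappa z\,\omega^1 .
\end{gather*}
The equations $d\omega^i=-\sum_j\beta_{ij}\wedge\omega^j$ with
$\beta_{ij}=-\beta_{ji}$ have the solution
\[
 \beta_{12}=-z\eta,\quad \beta_{13}=\beta_{14}=0,\quad
 \beta_{23}=\tfrac b2\omega^4,\quad \beta_{24}=-\tfrac b2\omega^3,\quad
 \beta_{34}=\tau-\tfrac b2\omega^2 .
\]
The forms $\Sc\omega^{ij}=d\beta_{ij}+\sum_m\beta_{im}\wedge\beta_{mj}$ are
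therefore
\begin{alignat*}{2}
 \Sc\omega^{12}&=d\beta_{12}&&=\omega^{12}-\kappa z\,\omega^{34},\\
 \Sc\omega^{34}&=d\beta_{34}+\beta_{32}\wedge\beta_{24}
   &&=(K-\tfrac34b^2)\,\omega^{34}-\kappa z\,\omega^{12},\\
 \Sc\omega^{13}&=\beta_{12}\wedge\beta_{23}&&=-\tfrac12\kappa z\,\omega^{24},\\
 \Sc\omega^{24}&=d\beta_{24}+\beta_{23}\wedge\beta_{34}
   &&=\tfrac14b^2\,\omega^{24}-\tfrac12\kappa z\,\omega^{13},\\
 \Sc\omega^{14}&=\beta_{12}\wedge\beta_{24}&&=\tfrac12\kappa z\,\omega^{23},\\
 \Sc\omega^{23}&=d\beta_{23}+\beta_{24}\wedge\beta_{43}
   &&=\tfrac14b^2\,\omega^{23}+\tfrac12\kappa z\,\omega^{14}.
\end{alignat*}
So $A_\pm$ is diagonal in the basis $(\omega^{12}\pm\omega^{34})/\sqrt2$,
$(\omega^{13}\mp\omega^{24})/\sqrt2$, $(\omega^{14}\pm\omega^{23})/\sqrt2$ of
$\Lambda^\pm$, with entries
\[
 \tfrac12(1+K)-\tfrac38b^2\mp\kappa z,\qquad
 \tfrac18b^2\pm\tfrac12\kappa z,\qquad \tfrac18b^2\pm\tfrac12\kappa z .
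\]
The first entry minus the second is
$\frac12(1+K-b^2\mp3\kappa z)\ge\frac12(\kappa-\kappa^2)\ge0$. Thus
$\lambda_{\min}(A_\pm)=\frac18b^2\pm\frac12\kappa z$, and Lemma~\ref{lem:hodge}
gives
\[
 2k_G\ge\tfrac14\kappa^2(1-z^2).
\]
By continuity this also holds at the poles.

\step{Step 2. The conformal factor.}
The metrics $G$ and $h+g_{S^2}$ have the same volume form, their coefficients do
not depend on $\phi$, and their inverses differ only in terms containing
$\partial_\phi$. Their Laplacians therefore agree on functions independent of
$\phi$. For $u=v+\kappa^2z^2/24$ we use $u\ge1$ and $\Delta_{S^2}(z^2)=2-6z^2$ to
get
\[
 L_Gu\ge\frac{\kappa^2}4(1-z^2)-\frac{\kappa^2}{24}(2-6z^2)-\Delta_hv
 =\frac{\kappa^2}6-\Delta_hv>0 .
\]
Lemma~\ref{lem:conformal} finishes the proof.
\end{proof}

\subsection{Closing a hyperbolic surface by a disk}

Orient $(0,\infty)\times S^1_\ell$ by $dr\wedge dt$, and for $0\le\kappa<\frac14$
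put
\begin{equation}\label{eq:family}
 h_\kappa=\frac{dr^2+dt^2}{(1-4\kappa)r^2},\qquad
 a_\kappa=-\frac{\kappa\,dt}{(1-4\kappa)r}.
\end{equation}
Then $K=-1+4\kappa$ and $da_\kappa=\kappa\mu$, and every function $v(r)$ satisfies
\begin{equation}\label{eq:laplacian}
 \Delta_{h_\kappa}v=(1-4\kappa)\,r^2v'' .
\end{equation}

\begin{lemma}\label{lem:disk}
Let $0<\kappa<\frac14$ and $\sigma>0$, and put
$B=[\sigma/2,\sigma]\times S^1_\ell$. There is an oriented Riemannian disk $(D,h)$
with $K\ge-1+4\kappa$ that contains $(B,h_\kappa)$ as a collar of
$\partial D=\{r=\sigma\}$. Moreover, $D$ can be chosen to carry a one-form $a$ such
that $da=\kappa\mu$ on $D$ and $a=a_\kappa+d\xi$ on $B$, where
$\xi\colon B\to\R/2\pi\Z$ is a smooth map of even degree along $\partial D$.
\end{lemma}

\begin{proof}
By rounding the corner of $\max\{r,\sigma/4\}$ we obtain a smooth positive convex
function $m$ on $[0,\sigma]$ that is constant near $0$ and equals $r$ for
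$r\ge\sigma/2$. In particular $0\le m'\le1$. On $[0,\sigma]\times S^1_\ell$ the
metric $(1-4\kappa)^{-1}m^{-2}(dr^2+dt^2)$ has
\[
 K=(1-4\kappa)(mm''-m'^2)\ge-1+4\kappa,
\]
and near $r=0$ it is a flat cylinder. Prolong this cylinder by a length $s\ge0$
and close it smoothly with a fixed convex cap. This defines $(D,h)$.

Let $a$ be any primitive of $\kappa\mu$ on $D$. The form $a-a_\kappa$ on $B$ is
closed, and by Stokes' theorem its period is
$\kappa\operatorname{Area}(D)-\int_{\partial D}a_\kappa$. This is an affine
function of $s$ with positive slope, so it lies in $4\pi\Z$ for a suitable $s$.
Integrating $a-a_\kappa$ then gives $\xi$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:surgery}}

\begin{proof}
Fix $N$, $\rho$ and $\tilde g$ as in Proposition~\ref{prop:end}, and let
$v=1+\sqrt r+Nr$. We modify $\tilde g$ three times, always inside $\{r\le\rho\}$.

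\step{Step 1. Switching on the connection.}
With the data \eqref{eq:family}, let
$H_\kappa=\widehat G_\kappa(h_\kappa,a_\kappa,v)$. Since $v''<0$,
Proposition~\ref{prop:twisted} and \eqref{eq:laplacian} give $k_{H_\kappa}>0$ for
all $\kappa\in(0,\frac14)$. On the punctured tube we replace $\tilde g$ by
\[
 H_\kappa+\zeta(2r/\rho)\,(\tilde g-H_\kappa).
\]
This metric equals $\tilde g$ for $r\ge\rho$ and $H_\kappa$ for $r\le\rho/2$. On
the compact region $\{\rho/2\le r\le\rho\}$ we have $H_0=\tilde g$, so there it
converges smoothly to $\tilde g$ as $\kappa\to0$. It therefore has $k>0$ everywhere
for some $\kappa\in(0,\frac14)$, which we now fix.

\step{Step 2. Making $v$ constant.}
For $0<\sigma<\rho/4$ let
\[
 v_\sigma=1+\zeta(r/\sigma)\,(\sqrt r+Nr).
\]
Then $v_\sigma\ge1$, with $v_\sigma=1$ for $r\le\sigma$ and $v_\sigma=v$ for
$r\ge2\sigma$. Outside $[\sigma,2\sigma]$ we have $v_\sigma''\le0$. On this
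interval $r^2|v_\sigma''|\le C\sqrt\sigma$, where $C$ depends only on $N$ and
$\zeta$. Fix $\sigma$ with $C\sqrt\sigma<\kappa^2/6$. By \eqref{eq:laplacian} and
Proposition~\ref{prop:twisted}, we may replace $H_\kappa$ by
$\widehat G_\kappa(h_\kappa,a_\kappa,v_\sigma)$ on $\{r\le\rho/2\}$ without losing
positivity. For $r\le\sigma$ the metric is now
$\widehat G_\kappa(h_\kappa,a_\kappa,1)$.

\step{Step 3. Attaching the handle.}
Take $B$, $D$, $h$, $a$ and $\xi$ from Lemma~\ref{lem:disk}. By
Proposition~\ref{prop:twisted}, the metric $\widehat G_\kappa(h,a,1)$ on
$D\times S^2$ has $k>0$. The map
\[
 \Phi(y,\vartheta,\phi)=(y,\vartheta,\phi+\xi(y)),\qquad y\in B,
\]
preserves $z$ and pulls $d\phi+a_\kappa$ back to $d\phi+a$. It is thus an isometry
from the collar $B\times S^2$ of the handle onto the region
$\{\sigma/2\le r\le\sigma\}$ of the tube. Removing $\{r<\sigma\}$ from $M$ and
attaching $D\times S^2$ by $\Phi$, we get a manifold with a smooth metric of
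positive biorthogonal curvature. After multiplication by $N^{-2}$, this metric
equals $g$ outside $T$.

Along $\partial D$, the map $\Phi$ is given by a loop of rotations with an even
number of turns. Such a loop extends to a map $D\to\mathrm{SO}(3)$, so the gluing
map extends to a diffeomorphism of $D\times S^2$. Hence we have performed the
surgery with the prescribed framing.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:realization}}

Let $M_p$ be the connected sum of $p$ copies of $S^1\times S^3$, with $M_0=S^4$.
The following lemma is a special case of Bettiol's connected-sum
theorem~\cite[Proposition~3.1]{Bettiol17}. We include a direct proof by the
classical conformal method.

\begin{lemma}\label{lem:free}
Each $M_p$ carries a metric of positive biorthogonal curvature.
\end{lemma}

\begin{proof}
For $p=0$ take the round metric $g$. For $p\ge1$ choose $p$ disjoint antipodal
pairs $\pm x_i$ in $S^4$, and put $u_i=1/\sin\operatorname{dist}(\cdot,x_i)$. Then
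$u_i^2g$ is the cylinder $ds^2+g_{S^3}$, where $\cosh s=u_i$. This cylinder is also
$|x|^{-2}$ times the flat metric on $\R^4\setminus\{0\}$, so it has $k=\frac12$ by
Lemma~\ref{lem:conformal}. Hence $L_gu_i>0$, and by linearity $u=\sum_iu_i$
satisfies $L_gu>0$ away from the $2p$ points.

Near $\pm x_i$ we have $u^2g=(1+\varphi)^2(ds^2+g_{S^3})$ with
$\varphi=(u-u_i)/\cosh s$. Since $u-u_i$ is smooth at $\pm x_i$, the function
$\varphi$ and its derivatives on the cylinder tend to zero as $|s|\to\infty$.
Cutting off $\varphi$ far out therefore preserves $k>0$ and makes all $2p$ ends
exact unit cylinders. We truncate them and identify the boundary spheres in pairs
by orientation-reversing isometries. The result is $M_p$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:realization}]
Closed smooth manifolds are homotopy equivalent to finite complexes, so their
fundamental groups are finitely presented. Conversely, let $\Gamma$ be presented
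by $p$ generators and $q$ relators. The group $\pi_1(M_p)$ is free of rank $p$, and
by general position the relators are represented by disjoint embedded circles
$\gamma_1,\dots,\gamma_q\subset M_p$. Their normal bundles are trivial because
$M_p$ is orientable. Choose any framings, and let $M$ be the closed connected
oriented manifold obtained by surgery along these circles. By Lemma~\ref{lem:free}
and $q$ applications of Theorem~\ref{thm:surgery}, in disjoint neighborhoods, $M$
has a metric of positive biorthogonal curvature.

Deleting the tubes does not change the fundamental group, since the circles have
codimension three. By van Kampen's theorem, attaching the $j$-th copy of
$D^2\times S^2$ imposes exactly the relation $[\gamma_j]=1$. Therefore
$\pi_1(M)\cong\Gamma$.
\end{proof}

\subsection{Proof of Corollary~\ref{cor:topology}}

\begin{proof}
We choose the framings as in~\cite{CZ2}. The manifold $M_p$ bounds the
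parallelizable five-manifold $V$ obtained by attaching $p$ orientable one-handles
to $D^5$. Then $M=\partial W$, where $W$ is $V$ with two-handles attached along the
framed circles $\gamma_j$. The obstruction to extending a fixed trivialization of
$TV$ over the $j$-th handle lies in $\pi_1(\mathrm{SO}(5))\cong\Z/2$. Switching the
framing of $\gamma_j$ changes it, because
$\pi_1(\mathrm{SO}(3))\to\pi_1(\mathrm{SO}(5))$ is an isomorphism. For suitable
framings $W$ is thus parallelizable, and $TM\oplus\R=TW|_M$ is trivial. Finally,
$\chi(M)=2\chi(W)=2(1-p+q)$, and the value of $b_2(M)$ follows from
$\chi(M)=2-2b_1(\Gamma)+b_2(M)$.
\end{proof}

\begin{thebibliography}{99}
\raggedright

\bibitem{ADH}
B.~Ammann, M.~Dahl, and E.~Humbert, \emph{Smooth Yamabe invariant and surgery},
J. Differential Geom. \textbf{94} (2013), 1--58.

\bibitem{BH}
C.~B\"ar and B.~Hanke, \emph{Local flexibility for open partial differential
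relations}, Comm. Pure Appl. Math. \textbf{75} (2022), 1377--1415.

\bibitem{Besse}
A.~L.~Besse, \emph{Einstein Manifolds}, Springer-Verlag, Berlin, 1987.

\bibitem{Bettiol14}
R.~G.~Bettiol, \emph{Positive biorthogonal curvature on $S^2\times S^2$},
Proc. Amer. Math. Soc. \textbf{142} (2014), 4341--4353.

\bibitem{Bettiol17}
R.~G.~Bettiol, \emph{Four-dimensional manifolds with positive biorthogonal
curvature}, Asian J. Math. \textbf{21} (2017), 391--396.

\bibitem{Carr88}
R.~Carr, \emph{Construction of manifolds of positive scalar curvature},
Trans. Amer. Math. Soc. \textbf{307} (1988), 63--74.

\bibitem{CTZ}
B.-L.~Chen, S.-H.~Tang, and X.-P.~Zhu, \emph{Complete classification of compact
four-manifolds with positive isotropic curvature},
J. Differential Geom. \textbf{91} (2012), 41--80.

\bibitem{CZ1}
Z.~Chen and H.~Zhang, \emph{Positive biorthogonal curvature on $S^2$-bundles over
closed surfaces}, preprint, 2026, arXiv:2609.08119.

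\bibitem{CZ2}
Z.~Chen and H.~Zhang, \emph{Fundamental groups of closed four-manifolds with
positive biorthogonal curvature}, preprint, 2026, arXiv:2611.20037.

\bibitem{CR14}
E.~Costa and E.~Ribeiro Jr., \emph{Four-dimensional compact manifolds with
nonnegative biorthogonal curvature}, Michigan Math. J. \textbf{63} (2014),
747--761.

\bibitem{GL80}
M.~Gromov and H.~B.~Lawson, Jr., \emph{The classification of simply connected
manifolds of positive scalar curvature}, Ann. of Math. (2) \textbf{111} (1980),
423--434.

\bibitem{Hoelzel}
S.~Hoelzel, \emph{Surgery stable curvature conditions},
Math. Ann. \textbf{365} (2016), 13--47.

\bibitem{Rademacher}
H.-B.~Rademacher, \emph{Simple closed geodesics in dimensions $\ge3$},
J. Fixed Point Theory Appl. \textbf{26} (2024), article~5.

\bibitem{SY79}
R.~Schoen and S.-T.~Yau, \emph{On the structure of manifolds with positive scalar
curvature}, Manuscripta Math. \textbf{28} (1979), 159--183.

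\end{thebibliography}
\end{document}
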